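# A short proof of the Peetre, Lusin and $g_\lambda^*$ characterizations of matrix-weighted Triebel–Lizorkin spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Yang and Zhang characterized the matrix-weighted space $\dot F^{\alpha,q}_p(W)$ by the Peetre maximal function, the Lusin area function and the $g_\lambda^*$-function. We prove all three characterizations at once, for all $0<p<\infty$ and $0<q\le\infty$. The proof works with the scalar kernel $\|W^{1/p}(x)W^{-1/p}(y)\|$. Beyond basic Fourier analysis, it quotes only the Hardy–Littlewood maximal theorem and the scalar reverse Hölder inequality. It also removes the doubling exponent from the hypotheses, and the resulting threshold for $\lambda$ is optimal over the class $A_p$.

## 1. The theorem and its background

### Notation

For a cube or ball $E$ and $0<u<\infty$, write
$$\langle g\rangle_{u,E}=\Big(\frac1{|E|}\int_E|g|^u\Big)^{1/u},$$
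with the essential supremum if $u=\infty$. Put $p'=p/(p-1)$ if $p>1$, and $p'=\infty$ if $p\le1$.

A matrix weight $W$ is a measurable function on $\mathbb R^n$ whose values are almost everywhere positive definite $m\times m$ matrices. After changing it on a null set, we assume that it is Borel and positive definite everywhere. Fix $0<p<\infty$ and set
$$V=W^{1/p},\qquad N(x,y)=\|V(x)V(y)^{-1}\|.$$
By definition, $W\in A_p$ if there is $A<\infty$ such that, for every cube $Q$,
$$
\begin{cases}
\dfrac1{|Q|}\displaystyle\int_Q\langle N(x,\cdot)\rangle_{p',Q}^p\,dx\le A^p&\text{if }p>1,\\[2mm]
\langle N(\cdot,y)\rangle_{p,Q}\le A\ \text{ for a.e. }y\in Q&\text{if }p\le1.
\end{cases}\tag{1}
$$
The only matrix inequalities we use are
$$N(x,y)\le N(x,z)N(z,y),\qquad |V(x)e|\le N(x,y)\,|V(y)e|\quad(e\in\mathbb C^m).\tag{2}$$

Let $\hat\varphi(\xi)=\int\varphi(x)e^{-ix\cdot\xi}dx$ and $\varphi_j=2^{jn}\varphi(2^j\cdot)$. Call $\varphi$ *admissible* if $\hat\varphi\in C_c^\infty(\mathbb R^n\setminus\{0\})$ and, for each $\xi\ne0$, there is $l\in\mathbb Z$ with $\hat\varphi(2^l\xi)\ne0$. Let $\mathcal S_\infty$ be the space of Schwartz functions whose moments all vanish. Its dual $\mathcal S'_\infty$ is the space of tempered distributions modulo polynomials.

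For $\alpha\in\mathbb R$, $0<q\le\infty$ and $f\in(\mathcal S'_\infty)^m$, put
$$f_j=2^{j\alpha}\varphi_j*f,\qquad \|f\|_{\dot F^{\alpha,q}_p(W)}=\|(|Vf_j|)_{j\in\mathbb Z}\|_{L^p(\ell^q)}.$$
For $a>0$ and $0<u\le\infty$, define
$$G_j^u(x)=\left\|\frac{V(x)f_j(x+2^{-j}y)}{(1+|y|)^a}\right\|_{L^u(dy)},\qquad S_j(x)=\langle V(x)f_j(\cdot)\rangle_{q,B(x,2^{-j})}.$$
Then $G_j^\infty$ is the Peetre maximal function, $\|(S_j)\|_{\ell^q}$ is the Lusin area function, and $\|(G_j^q)\|_{\ell^q}$ is the $g_\lambda^*$-function with $\lambda=a/n$.

**Theorem.** *Let $\alpha\in\mathbb R$, $0<p<\infty$, $0<q\le\infty$ and $W\in A_p$. Let $\varphi$ be admissible and*
$$a>\frac n{\min\{1,p,q\}}.$$
*Then, for every $f\in(\mathcal S'_\infty)^m$,*
$$\|f\|_{\dot F^{\alpha,q}_p(W)}\approx\|(G_j^\infty)\|_{L^p(\ell^q)}\approx\|(S_j)\|_{L^p(\ell^q)}\approx\|(G_j^q)\|_{L^p(\ell^q)},$$
*where infinite values are allowed. Different admissible functions give equivalent quasi-norms. The constants depend on $W$ only through $A$, and do not depend on $m$.*

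### Previous work

The maximal function characterization is due to Peetre [P] without weights, and to Bui, Paluszyński and Taibleson [BPT] for scalar weights.

Wang, Yang and Zhang [WYZ, Theorems 3.1, 3.11 and 3.14] proved the three matrix-weighted equivalences for
$$a>\frac n{\min\{1,p,q\}}+\frac\beta p,$$
where $\beta>0$ is the doubling exponent of $W$. Their proof passes to auxiliary spaces defined by reducing operators. It uses the Fefferman–Stein inequality and several results of Frazier and Roudenko [FR]. These include a sampling estimate, the equivalence of the weighted and auxiliary spaces, and a Carleson-type embedding based on a theorem of Nazarov.

Bu, Yang, Yuan and Zhang [BYYZ] extended the characterizations to more general spaces and weights. Bu, Chen, Hytönen, Yang and Yuan [BCHYY] streamlined the underlying norm equivalences, in a multi-parameter setting, and proved a rescaled matrix maximal inequality for all $p>0$. Both treatments use reducing operators and the auxiliary spaces.

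For $1<p,q<\infty$ there is a second route. Kakaroumpas and Soler i Gibert [KS] proved a matrix-weighted Fefferman–Stein inequality. Together with Peetre's pointwise estimate, it gives the maximal function characterization in that range without the term $\beta/p$. Its proof rests on the convex-set-valued extrapolation theorem of Bownik and Cruz-Uribe [BCU].

Two recent results are also related. Cen and Lu [CL] gave a direct sparse proof of a Fefferman–Stein inequality for the reducing maximal operator when $p,q>1$. Bai, Guo and Xu [BGX] found the weight-independent threshold $n/\min\{1,p\}$ for multipliers on matrix-weighted Besov spaces, where each scale is estimated separately.

### What is new

The main contribution is the proof in Sections 2 and 3. It uses no reducing operators, auxiliary spaces, sampling, doubling estimates, Carleson embeddings or extrapolation. It does not use the Fefferman–Stein inequality, even without weights. Instead, one scalar maximal lemma is applied to a power of $N$ and to its transpose. Young's inequality turns these two bounds into a vector-valued estimate, which yields all three characterizations.

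The proof also removes $\beta/p$ for all $p$ and $q$. Section 4 uses this to answer the question in [WYZ, Remark 3.15(ii)] and to improve the multiplier theorem of that paper. We make no claim about weights outside $A_p$ or about the best threshold for an individual weight.

Several ingredients are classical. The stopping time in Lemma 2 follows Christ and Goldberg [CG, Go]. Deducing a vector-valued bound from maximal bounds for operators and their adjoints is an old idea; see [DR]. Lemma 4 is a form of the Plancherel–Pólya–Nikol'skii inequality. We prove all of these in the form needed.

### The two quoted results

* **Maximal theorem** [Gr, Theorem 2.1.6]. The operator $Mg(x)=\sup_{Q\ni x}\langle g\rangle_{1,Q}$ is of weak type $(1,1)$ and is bounded on $L^u$ for $u>1$.
* **Reverse Hölder inequality** [Gr, Theorem 7.2.2]. If $w$ is a scalar $A_u$ weight, $1\le u<\infty$, then $\langle w\rangle_{1+\varepsilon,Q}\le C\langle w\rangle_{1,Q}$ for all cubes $Q$. Here $\varepsilon>0$ and $C$ depend only on $n$, $u$ and an upper bound for the $A_u$ constant of $w$.

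## 2. Estimates for the scalar kernel

The first lemma replaces reducing operators by the value of the weight at a well-chosen point.

**Lemma 1.** *Let $W\in A_p$. There is $s>p$ such that every cube $Q$ contains a point $z$ with*
$$\langle N(\cdot,z)\rangle_{s,Q}\lesssim1,\qquad\langle N(z,\cdot)\rangle_{p',Q}\lesssim1.$$

*Proof.* For any $z$, the function $v=N(\cdot,z)$ satisfies $v(x)/v(y)\le N(x,y)$ by (2). Hence (1) gives
$$\langle v\rangle_{p,R}\,\langle 1/v\rangle_{p',R}\le A\quad\text{for all cubes }R.\tag{3}$$
This says that $v^p$ is a scalar $A_{\max\{1,p\}}$ weight with constant at most $A^p$. By the reverse Hölder inequality, $\langle v\rangle_{s,Q}\lesssim\langle v\rangle_{p,Q}$, with $s>p$ and the constant independent of $z$ and $Q$. So it suffices to prove the lemma with $p$ in place of $s$.

Suppose $p>1$. By (1), Hölder's inequality and Fubini's theorem, the function
$$z\mapsto\langle N(z,\cdot)\rangle_{p',Q}+\langle N(\cdot,z)\rangle_{1,Q}$$
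has average at most $2A$ over $Q$. Choose $z$ where its value is at most $2A$. Since $1\le\langle v\rangle_{1,Q}\langle1/v\rangle_{p',Q}$, inequality (3) gives $\langle v\rangle_{p,Q}\le A\langle v\rangle_{1,Q}\le2A^2$.

Suppose $p\le1$. By (1) and Fubini's theorem, $\langle N(z,\cdot)\rangle_{p,Q}\le A$ on a subset of $Q$ of positive measure. By (1) again, we can choose $z$ in this set with $\langle N(\cdot,z)\rangle_{p,Q}\le A$. For a.e. $y\in Q$, (2) and the Cauchy–Schwarz inequality give
$$N(z,y)\le\langle N(z,\cdot)N(\cdot,y)\rangle_{p/2,Q}\le\langle N(z,\cdot)\rangle_{p,Q}\langle N(\cdot,y)\rangle_{p,Q}\le A^2.\qquad\square$$

For a Borel kernel $K:\mathbb R^n\times\mathbb R^n\to(0,\infty)$, define
$$M_Kg(x)=\sup_{Q\ni x,\ Q\text{ dyadic}}\langle K(x,\cdot)g\rangle_{1,3Q}.$$

**Lemma 2.** *Let $1\le t<P<\infty$. Suppose that $K(x,y)\le K(x,z)K(z,y)$ for all $x,y,z$, and that every cube $Q$ contains a point $z$ with*
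$$\langle K(\cdot,z)\rangle_{P,Q}\,\langle K(z,\cdot)\rangle_{t',Q}\le B.$$
*Then $\|M_Kg\|_P\le C_{n,t,P}\,B\,\|g\|_P$.*

*Proof.* Let $0\le g\in L^P$ and $H=M(g^t)^{1/t}$, so that $\|H\|_P\lesssim\|g\|_P$. By monotone convergence, we may restrict the supremum defining $M_K$ to a finite family $\mathcal F$ of dyadic cubes. For $x\in Q\in\mathcal F$, put
$$F_Q(x)=\max_{R\in\mathcal F,\ x\in R\subseteq Q}\langle K(x,\cdot)g\rangle_{1,3R}.$$
We claim that
$$\int_QF_Q^P\le C_0\int_QH^P,\qquad C_0=2\cdot3^n(cB)^P,\tag{4}$$
where $c=c(n)$ is chosen below. Summing (4) over the maximal cubes of $\mathcal F$ proves the lemma. By induction, we may assume (4) for all cubes of $\mathcal F$ strictly contained in $Q$.

Let $z$ be the point supplied by the hypothesis for $3Q$, and set $\Lambda=c\,\langle K(z,\cdot)g\rangle_{1,3Q}$. Let $R_i$ be the maximal cubes among those $R\in\mathcal F$ with
$$R\subseteq Q\quad\text{and}\quad\langle K(z,\cdot)g\rangle_{1,3R}>\Lambda.$$
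They are disjoint and lie in $\{M(K(z,\cdot)g\mathbf 1_{3Q})>\Lambda\}$. For $c$ large enough, the weak $(1,1)$ inequality shows that $E=Q\setminus\bigcup_iR_i$ has measure at least $|Q|/2$. In particular, each $R_i$ is strictly contained in $Q$.

If $R\in\mathcal F$ lies in $Q$ but in no $R_i$, then
$$\langle K(x,\cdot)g\rangle_{1,3R}\le K(x,z)\langle K(z,\cdot)g\rangle_{1,3R}\le\Lambda K(x,z).$$
Therefore
$$\int_QF_Q^P\le\Lambda^P\int_QK(x,z)^P\,dx+\sum_i\int_{R_i}F_{R_i}^P.$$
By Hölder's inequality and the choice of $z$, the first term is at most
$$(cB)^P\,|3Q|\,\langle g\rangle_{t,3Q}^P\le C_0\int_EH^P.$$
By induction, the sum is at most $C_0\int_{Q\setminus E}H^P$. This proves (4). $\square$

Fix $0<r<\min\{1,p,q\}$ and $b>n$. For $g\ge0$, define
$$T_jg(x)=\int\omega_j(x-y)N(x,y)^rg(y)\,dy,\qquad\omega_j(x)=\frac{2^{jn}}{(1+2^j|x|)^b}.$$

**Proposition 3.** *Let $W\in A_p$, $P=p/r$ and $\rho=q/r$. For all measurable $g_j\ge0$,*
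$$\|(T_jg_j)\|_{L^P(\ell^\rho)}\lesssim\|(g_j)\|_{L^P(\ell^\rho)}.$$

*Proof.* Put $K=N^r$ and $K^*(x,y)=K(y,x)$. By Lemma 1, every cube $Q$ contains a point $z$ with
$$\langle K(\cdot,z)\rangle_{s/r,Q}\lesssim1,\qquad\langle K(z,\cdot)\rangle_{p'/r,Q}\lesssim1.$$
Here $s/r>P$. Also $p'/r>P'$, because $r/p+r/p'=r/\min\{1,p\}<1$. Lemma 2 therefore applies twice:

* $M_K$ is bounded on $L^P$, by taking $t'=p'/r$.
* $M_{K^*}$ is bounded on $L^{P'}$, by taking $t'=s/r$.

We have
$$\omega_j\lesssim\sum_{k\ge0}2^{-k(b-n)}\,2^{(j-k)n}\mathbf 1_{B(0,2^{k-j})},$$
and $B(x,2^{k-j})\subseteq3Q$ for the dyadic cube $Q\ni x$ of side $2^{k-j}$. Hence $T_j$ and its transpose $T_j^*$ satisfy, uniformly in $j$,
$$T_jg\lesssim M_Kg,\qquad T_j^*h\lesssim M_{K^*}h.\tag{5}$$

Let $g=\|(g_j)\|_{\ell^\rho}$, which we may assume is in $L^P$. If $\rho=\infty$, then $\sup_jT_jg_j\lesssim M_Kg$ and we are done.

If $\rho<\infty$, take $h_j\ge0$ with $h=\|(h_j)\|_{\ell^{\rho'}}\in L^{P'}$. Put $\theta_j=(g_j/g)^\rho$ and $\eta_j=(h_j/h)^{\rho'}$, with $0/0=0$. Then $\sum_j\theta_j\le1$ and $\sum_j\eta_j\le1$. Young's inequality gives
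$$g_j(y)h_j(x)\le g(y)h(x)\big(\theta_j(y)+\eta_j(x)\big).$$
Multiply by $\omega_j(x-y)K(x,y)$, integrate, sum over $j$, and use (5):
$$
\begin{aligned}
\sum_j\int h_j\,T_jg_j&\le\sum_j\int\theta_j\,g\,T_j^*h+\sum_j\int\eta_j\,h\,T_jg\\
&\lesssim\int g\,M_{K^*}h+\int h\,M_Kg\ \lesssim\ \|g\|_P\|h\|_{P'}.
\end{aligned}
$$
The proposition follows by duality. $\square$

## 3. Proof of the Theorem

**Lemma 4.** *Let $a,\kappa>0$, $0<r\le1$ and $r\le u\le\infty$. If $h\in(\mathcal S')^m$ and $\operatorname{supp}\hat h\subseteq B(0,\kappa)$, then*
$$\|(1+|\cdot|)^{-a}h\|_u\le C_{n,a,\kappa,r}\,\|(1+|\cdot|)^{-a}h\|_r.$$

*Proof.* The function $h$ is smooth and has polynomial growth. Fix $\chi\in\mathcal S$ with $\chi(0)=1$ and $\operatorname{supp}\hat\chi\subseteq B(0,1)$. For fixed $y$, the function $k=h\,\chi(\cdot-y)$ is bounded and integrable, and $\hat k$ is supported in $B(0,\kappa+1)$. Thus
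$$\|k\|_\infty\lesssim\|\hat k\|_1\lesssim\|\hat k\|_\infty\le\|k\|_1\le\|k\|_\infty^{1-r}\|k\|_r^r.$$
It follows that $|h(y)|\le\|k\|_\infty\lesssim\|k\|_r$. Since
$$|\chi(v-y)|\lesssim(1+|v-y|)^{-a}\le(1+|y|)^a(1+|v|)^{-a},$$
this proves the case $u=\infty$. The other cases follow from $\|\cdot\|_u\le\|\cdot\|_\infty^{1-r/u}\|\cdot\|_r^{r/u}$. $\square$

*Proof of the Theorem.* Choose $r$ with $n/a<r<\min\{1,p,q\}$, and put $b=ar>n$. For fixed $x$, apply Lemma 4 to $h(y)=V(x)f_j(x+2^{-j}y)$, whose Fourier transform is supported in $\operatorname{supp}\hat\varphi$. For every $u\ge r$, we obtain
$$G_j^u(x)^r\lesssim I_j(x):=\int\omega_j(x-y)\,|V(x)f_j(y)|^r\,dy.$$

We bound $I_j$ in two ways. First, (2) gives
$$I_j\le T_j(|Vf_j|^r).$$
Second, $\omega_j(x-y)\le2^b\omega_j(x-z)$ whenever $|y-z|<2^{-j}$. Average this over $z\in B(y,2^{-j})$ and use Fubini's theorem, then (2) and $r<q$:
$$I_j(x)\le2^b\int\omega_j(x-z)\,\langle V(x)f_j\rangle_{r,B(z,2^{-j})}^r\,dz\le2^b\,T_j(S_j^r)(x).$$

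Write $\|\cdot\|$ for the quasi-norm of $L^p(\ell^q)$. Proposition 3 now gives
$$\|(G_j^u)\|\lesssim\min\big\{\|(|Vf_j|)\|,\ \|(S_j)\|\big\}\qquad(r\le u\le\infty).\tag{6}$$
The definitions give $|Vf_j|\le G_j^\infty$ and $S_j\lesssim G_j^q$. Hence
$$\|(|Vf_j|)\|\le\|(G_j^\infty)\|\lesssim\|(S_j)\|\lesssim\|(G_j^q)\|\lesssim\|(|Vf_j|)\|.$$
This proves all three characterizations.

It remains to compare $\varphi$ with another admissible function $\phi$. Define $\hat\psi=\overline{\hat\varphi}\big/\sum_l|\hat\varphi(2^l\cdot)|^2$. Then
$$\hat\psi\in C_c^\infty(\mathbb R^n\setminus\{0\}),\qquad\sum_{l\in\mathbb Z}\hat\varphi(2^{-l}\xi)\hat\psi(2^{-l}\xi)=1\quad(\xi\ne0).\tag{7}$$
By the support conditions, $\phi=\sum_{|l|\le L}\phi*\psi_l*\varphi_l$ for some finite $L$. Therefore
$$\phi_j*f=\sum_{|l|\le L}(\phi*\psi_l)_j*(\varphi_{j+l}*f).$$
Each $\phi*\psi_l$ is a Schwartz function, so
$$2^{j\alpha}|V(x)(\phi_j*f)(x)|\lesssim\sum_{|l|\le L}G_{j+l}^\infty(x).$$
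By (6), the quasi-norm defined by $\phi$ is bounded by a multiple of the one defined by $\varphi$. The converse follows by symmetry. $\square$

## 4. Two complements

Nothing in this section is needed for the Theorem.

### 4.1. The range of $\lambda$

In [WYZ, Remark 3.15(ii)] it is asked whether the $g_\lambda^*$ characterization extends to all $\lambda>1/\min\{p,q\}$. The Theorem shows that it does when $\min\{p,q\}\le1$. When $\min\{p,q\}>1$, the next result shows that it holds for all $W\in A_p$ exactly when $\lambda\ge1$.

**Proposition 5.**

1. *If $0<\lambda<1/\min\{1,p,q\}$, the $g_\lambda^*$ characterization fails for some $W=wI_m\in A_p$.*
2. *If $\min\{p,q\}>1$, the Theorem also holds for $a=n$, that is, for $\lambda=1$.*

*Proof.* (1) Put $a=\lambda n$. Multiplying scalar examples by a fixed vector reduces us to $m=1$. Either $a<n/\min\{1,p\}$ or $a<n/q$.

In the first case, let $w(x)=|x|^\gamma$ with $\gamma=\max\{0,ap-n\}$. Then $\gamma=0$ if $p\le1$, and $0\le\gamma<n(p-1)$ if $p>1$. So $w$ satisfies (1). The function $f=\varphi$ belongs to $\dot F^{\alpha,q}_p(w)$, since only finitely many $f_j$ are nonzero and each is a Schwartz function. However,
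$$G_0^q(x)\gtrsim|x|^{\gamma/p}(1+|x|)^{-a},$$
and the right side is not in $L^p$.

In the second case, let $w=1$. Choose $\xi_0$ with $\hat\varphi(\xi_0)\ne0$, and let $f(x)=e^{i\xi_0\cdot x}\chi(x/R)$, with $\chi$ as in Lemma 4. Then
$$\varphi_j*f(x)=e^{i\xi_0\cdot x}\chi_{j,R}(x/R),\qquad\widehat{\chi_{j,R}}(\xi)=\hat\varphi\big(2^{-j}(\xi_0+\xi/R)\big)\hat\chi(\xi).$$
For large $R$, only a fixed finite set of $j$ contributes, and $\chi_{j,R}\to\hat\varphi(2^{-j}\xi_0)\chi$ in $\mathcal S$ as $R\to\infty$. Hence $\|f\|_{\dot F^{\alpha,q}_p}\lesssim R^{n/p}$, and $|f_0|\gtrsim1$ on $B(0,cR)$ for some $c>0$. On that ball $G_0^q\gtrsim R^{n/q-a}$. Thus $\|G_0^q\|_p/\|f\|_{\dot F^{\alpha,q}_p}\to\infty$.

(2) It suffices to run the proof of the Theorem with some $r>1$.

For any $z$, the function $v=N(z,\cdot)$ satisfies $v(y)/v(x)\le N(x,y)$. By (1), $v^{p'}$ is a scalar $A_{p'}$ weight with constant at most $A^{p'}$. The reverse Hölder inequality therefore lets us replace $p'$ in Lemma 1 by some $\tilde s>p'$. Choose $1<r<\min\{p,q\}$ with $r/p+r/\tilde s<1$. The proof of Proposition 3 then applies with $\tilde s$ in place of $p'$.

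Lemma 4 also holds for this $r$. Indeed, its proof gives $|h(y)|\lesssim\|h\chi(\cdot-y)\|_1$. By Hölder's inequality and the rapid decay of $\chi$, this is at most a constant times $(1+|y|)^a\|(1+|\cdot|)^{-a}h\|_r$. Since $b=nr>n$, the rest of Section 3 is unchanged. $\square$

### 4.2. Fourier multipliers

The following is [WYZ, Theorem 4.8] with a weaker smoothness assumption. There the condition is $\ell>n/\min\{1,p,q\}+\beta/p+n/2$.

**Corollary 6.** *Let $\alpha,p,q,W,\varphi$ be as in the Theorem, and let $\psi$ be any function satisfying (7). Let $\tau\in\mathbb R$, and let $\ell>n/\min\{1,p,q\}$ be an integer. Suppose that $\sigma\in C^\ell(\mathbb R^n\setminus\{0\})$ satisfies*
$$\sup_{R>0}R^{-n+2\tau+2|\gamma|}\int_{R\le|\xi|<2R}|\partial^\gamma\sigma(\xi)|^2\,d\xi<\infty\qquad(|\gamma|\le\ell).$$
*Then, for $f\in\dot F^{\alpha,q}_p(W)$, the series*
$$\sigma(D)f=\sum_j(\sigma\widehat{\psi_j})^\vee*(\varphi_j*f)$$
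*converges in $(\mathcal S'_\infty)^m$, and $\|\sigma(D)f\|_{\dot F^{\alpha+\tau,q}_p(W)}\lesssim\|f\|_{\dot F^{\alpha,q}_p(W)}$.*

*Proof.* Take $a=\ell$. For $\zeta\in C_c^\infty(\mathbb R^n\setminus\{0\})$, set
$$k_j=(\sigma(2^j\cdot)\zeta)^\vee,\qquad U_j^\zeta(x)=\int k_j(y)\,(\varphi_j*f)(x-2^{-j}y)\,dy.$$
The series in question is $\sum_jU_j^{\hat\psi}$. Plancherel's theorem and the hypothesis give $\|(1+|\cdot|)^\ell k_j\|_2\le C_\zeta2^{-j\tau}$. By the Cauchy–Schwarz inequality,
$$2^{j(\alpha+\tau)}\,|V(x)U_j^\zeta(x+2^{-j}v)|\le C_\zeta(1+|v|)^\ell\,G_j^2(x)\qquad(x,v\in\mathbb R^n),\tag{8}$$
where $G_j^2$ means $G_j^u$ with $u=2$.

By (6), $\sup_jG_j^2(x_0)<\infty$ for some $x_0$. Taking $x=x_0$ in (8) gives
$$|U_j^\zeta(y)|\le C2^{C|j|}(1+|y|)^\ell,$$
with $C$ independent of $j$ and $y$. The same bound holds with absolute values inside the integral defining $U_j^\zeta$, which justifies the uses of Fubini's theorem below.

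Choose an even $\theta$ with $\hat\theta\in C_c^\infty(\mathbb R^n\setminus\{0\})$ and $\hat\theta=1$ on $\operatorname{supp}\hat\psi$. For $\eta\in\mathcal S_\infty$,
$$\int U_j^{\hat\psi}\,\eta=\int U_j^{\hat\psi}\,(\theta_j*\eta).$$
The function $\hat\eta$ vanishes to infinite order at $0$ and decays rapidly. So for every $L$, each Schwartz seminorm of $\theta_j*\eta$ is at most $2^{-L|j|}$ times a continuous seminorm of $\eta$. Hence the series converges in $(\mathcal S'_\infty)^m$.

Finally, by the support conditions there is a finite $L_0$ such that
$$\varphi_i*\sigma(D)f=\sum_{|l|\le L_0}U_{i+l}^{\zeta_l},\qquad\zeta_l=\hat\psi\,\hat\varphi(2^l\cdot).$$
Apply (8) with $v=0$, and then (6) with $u=2$. $\square$
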